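\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pf}{\mathcal P_\omega}
\newcommand{\CT}{\mathcal T}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\FM}{\mathfrak M}
\newcommand{\FN}{\mathfrak N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\thk}{th}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tensorability of Monads on Set]{Tensorability of Monads on Set:\\
Obstructions, Spurious Tensors and Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monads, tensor products, snags, probabilistic choice, ultrafilters}

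\begin{abstract}
A monad on the category of sets is \emph{tensorable} if its commutative
tensor with every monad exists. Bowler, Goncharov, Levy and Schr\"oder
showed that finite powerset is not tensorable. We extend their theorem to
every finitary monad that has a finite, or more generally an equationally
compact, algebra with a $1$-snag. This covers groups, rings, lattices,
Boolean algebras and modules over any nonzero semiring. The countable
distribution monad is not tensorable either. We answer a question of the
same authors by constructing a \emph{spurious} tensor, one that exists
although the tensor theory has a free algebra that is a proper class.
Finally, we show that, relative to a huge cardinal, the usual axioms of set
theory do not decide whether the compactness hypothesis can be dropped. They
do not even decide whether the monad of polynomials with rational
coefficients is tensorable.
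\end{abstract}

\maketitle

\section{Introduction}

\noindent Monads on $\Set$ describe algebraic structures whose operations
may have arbitrarily large arities, and they serve in semantics as models of
computational effects. The \emph{tensor} of two monads combines their
operations and requires those of one to commute with those of the
other~\cite{Freyd,HPP}. Since a monad may have a proper class of operations,
the tensor can fail to exist for reasons of size. A monad is called
\emph{tensorable} if its tensor with every monad exists, so that tensoring
with it is an everywhere defined monad transformer.

The existence problem goes back to Manes~\cite{Manes} and was taken up again
by Hyland, Levy, Plotkin and Power~\cite{HLPP}. State monads are
tensorable~\cite{PS}, and so are the uniform monads of Goncharov and
Schr\"oder~\cite{GSpow}, among them powerset and continuations. The first
counterexample appeared in~\cite{GScex}. The strongest results we know of
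are due to Bowler, Goncharov, Levy and Schr\"oder~\cite{BGLS}: the finite
powerset monad $\Pf$ is not tensorable, whereas $\kappa$-bounded powerset is
tensorable for every uncountable regular $\kappa$. Their negative result
passes to monads that have semilattices as a quotient, such as lists and
multisets. It does not reach groups, vector spaces, rings or lattices. They
also leave open whether a tensor can be \emph{spurious}, that is, whether it
can exist without being given by terms modulo provable equality.

We prove the following. A \emph{snag} in an algebra, called a $1$-snag
in~\cite{HM}, is a pair of distinct elements $0,1$ such that some binary
polynomial operation $\oplus$ satisfies
\begin{equation}\label{eq:snag}
0\oplus0=0,\qquad 0\oplus 1=1\oplus 0=1.
\end{equation}
\begin{enumerate}[(1)]
\item A finitary monad is not tensorable if it has an equationally compact
algebra, for instance a finite one, with a snag (Theorem~\ref{thm:snag}).
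The two-element semilattice gives back the theorem on $\Pf$, and the
structures just listed are now covered as well.
\item The countable distribution monad is not tensorable
(Theorem~\ref{thm:dist}), although its quotient, non-empty countable
powerset, is.
\item Spurious tensors exist, and one factor can be taken to be $\Pf$
(Theorem~\ref{thm:spurious}).
\item If $V=L$, the monad of polynomials over an infinite field is
tensorable (Theorem~\ref{thm:L}), so compactness cannot be omitted from~(1).
Relative to a huge cardinal it is consistent that it can be omitted
(Theorem~\ref{thm:indep}). Hence tensorability of the monad of rational
polynomials is independent of the usual axioms.
\end{enumerate}
Our counterexamples follow a strategy of~\cite{GScex,BGLS}: the partner
monad has operations of large arity that degenerate on subalgebras with few
generators. The set-theoretic ideas we borrow are credited where they are
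used.

Section~\ref{sec:prelim} recalls tensors and tensor algebras.
Section~\ref{sec:L} contains the positive result, and
Sections~\ref{sec:snag} and~\ref{sec:dist} contain the negative ones. We
construct the spurious tensor in Section~\ref{sec:spurious} and complete the
independence proof in Section~\ref{sec:indep}.

\subsection*{Note on Foundations}
As in~\cite{BGLS}, the ambient theory is NBG with global choice, and
``small'' means ``a set''. Sections~\ref{sec:snag}--\ref{sec:spurious} use
no further axioms. An ultrafilter on a regular cardinal $\rho$ is
\emph{uniform} if it contains no bounded subset of $\rho$.

\section{Theories and Tensor Algebras}\label{sec:prelim}

\noindent A \emph{large theory} has a class of operation symbols, each with
a set as its arity, and a class of equations. It \emph{has small free
algebras} if, for every set $X$, the terms over $X$ modulo provable equality
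form a set. Such a theory presents a monad on $\Set$, and every monad arises
in this way. A monad is \emph{finitary} if it is presented by a set of
operations of finite arity and equations between them. A \emph{polynomial
operation} of an algebra is a term operation with some arguments fixed to
elements of the algebra.

Let $\CT$ and $\CS$ be theories with small free algebras, presenting monads
$T$ and $S$. A \emph{tensor algebra} is a $\CT$-algebra $A$ together with an
$\CS$-algebra structure whose operations $A^I\to A$ are $\CT$-homomorphisms.
Tensor algebras are the algebras of a large theory $\CT\otimes\CS$. The
following can serve as the definition of the tensor of monads.

\begin{thm}[{\cite[Section~3]{BGLS}}]\label{thm:crit}
The tensor $T\otimes S$ exists if and only if the forgetful functor from
small tensor algebras to $\Set$ has a left adjoint, and it is then the
induced monad. This holds if and only if, for every cardinal $\alpha$, the
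small tensor algebras generated by at most $\alpha$ elements have bounded
cardinality.
\end{thm}

\noindent If $\CT\otimes\CS$ has small free algebras, then $T\otimes S$
exists and is called \emph{genuine}. A tensor that exists and is not genuine
is \emph{spurious}. These notions do not depend on the
presentations~\cite{BGLS}. We call $T$ \emph{genuinely tensorable} if all
its tensors exist and are genuine.

We shall specify partner monads through their intended algebras. Given a
class-indexed family of non-empty algebras for a large signature $\Sigma$,
call two terms \emph{equivalent} if they take the same value under every
assignment in every member of the family. The \emph{theory of the family}
equates all equivalent terms. Its free algebra on $X$ consists of the
equivalence classes of terms over $X$, and embeds into the free algebra on
any superset of $X$. So it suffices to check smallness for infinite $X$.

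\begin{lem}\label{lem:method}
Let $T$ be a monad and $\Sigma$ a large signature. For every infinite
ordinal $\delta$, let $A_\delta$ be a non-empty small $T$-algebra in which
the symbols of $\Sigma$ are interpreted by $T$-homomorphisms. Suppose that
\begin{enumerate}[\em(1)]
\item over every infinite set there are only set-many $\Sigma$-terms up to
equivalence;
\item there is a cardinal $\alpha$ such that each $A_\delta$ has a subset of
size at most $\alpha$ which generates at least $|\delta|$ elements under the
operations of $T$ and $\Sigma$.
\end{enumerate}
Then $T$ is not tensorable.
\end{lem}
\begin{proof}
By (1), the theory of the family $(A_\delta)$ has small free algebras, and
so presents a monad $S$. The subalgebras in (2) are small tensor algebras,
so $T\otimes S$ does not exist by Theorem~\ref{thm:crit}.
\end{proof}

\section{Tensoring With Polynomial Monads}\label{sec:L}

\noindent For a field $k$, let $k[-]$ be the monad that sends $X$ to the
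polynomial ring $k[X]$. Its algebras are the commutative unital
$k$-algebras. In this section $k$ is infinite and we assume $V=L$.

Under this assumption every uniform ultrafilter is regular~\cite{Donder}.
For a regular ultrafilter $U$ on $\rho$ and an infinite set $k$ one has
$|k^\rho/U|=|k|^\rho$ \cite[Section~4.3]{CK}. We use only the consequence
\begin{equation}\label{eq:big}
|k^\rho/U|>\rho\quad\text{for every uniform ultrafilter $U$ on an infinite
regular cardinal $\rho$.}
\end{equation}
Ad\'amek, Koubek and Trnkov\'a~\cite{AKT} used regularity of ultrafilters in
a similar way to bound the size of left exact functors.

Let $S$ be a monad, presented by a theory $\CS$ with small free algebras.
Let $A$ be the free, possibly large, tensor algebra for $k[-]$ and $S$ on a
set $X$. Fix an infinite regular cardinal $\rho\ge|Sk|$. For $\beta<\rho$,
let $A_\beta$ be obtained from $X\cup\bigcup_{\alpha<\beta}A_\alpha$ by
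closing first under the operations of $\CS$ and then under the $k$-algebra
operations. Each $A_\beta$ is a set, so $B=\bigcup_{\beta<\rho}A_\beta$ is a
small $k$-subalgebra of $A$. Write $1_\beta\in k^\rho$ for the
characteristic function of $\beta\subseteq\rho$.

\begin{lem}\label{lem:bounded}
If $\varphi\colon k^\rho\to A$ is a unital ring homomorphism whose image has
size at most $\rho$, then $\varphi(1_\beta)=1$ for some $\beta<\rho$.
\end{lem}
\begin{proof}
Suppose not. Then $\ker\varphi$ and the functions of bounded support
generate a proper ideal. Indeed, if $1=c+d$ with $\varphi(c)=0$ and $d$
supported in $\beta$, then $1-1_\beta=c(1-1_\beta)\in\ker\varphi$. Extend
this ideal to a maximal one. As $k$ is a field, the maximal ideal consists
of the functions that vanish on a member of some ultrafilter $U$, and $U$ is
uniform. Then $k^\rho/U$ is a quotient of the image of $\varphi$, contrary
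to~\eqref{eq:big}.
\end{proof}

\begin{lem}
$B$ is closed under the operations of $\CS$.
\end{lem}
\begin{proof}
Let $f$ be an operation of arity $I$, and let $a\in B^I$. Choose
$\ell\colon I\to\rho$ with $a_i\in A_{\ell(i)}$, and put
$\varphi(c)=f(c_{\ell(i)}\cdot1\mid i\in I)$ for $c\in k^\rho$. This is a
unital ring homomorphism. Its image lies in the $\CS$-subalgebra generated
by the scalars, so it has size at most $|Sk|\le\rho$. With $\beta$ as in
Lemma~\ref{lem:bounded},
\[
f(a)=\varphi(1_\beta)f(a)=f\bigl(1_\beta(\ell(i))\,a_i\mid i\in I\bigr).
\]
All arguments on the right lie in $A_\beta$, so $f(a)\in A_{\beta+1}$.
\end{proof}

\noindent Thus $A=B$ is small, and we have proved

\begin{thm}\label{thm:L}
If $V=L$, then $k[-]$ is genuinely tensorable for every infinite field $k$.
\end{thm}

\section{Monads With a Snag in a Compact Algebra Fail to Be Tensorable}
\label{sec:snag}

\begin{defi}
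An algebra $K$ for a finitary monad is \emph{compact} if, for every
ultrafilter $W$ on a set $J$, there is a homomorphism
$\lim_W\colon K^J/W\to K$ that sends each constant family to its value.
\end{defi}

\noindent This is one of the standard equivalent forms of equational
compactness~\cite{Weglorz}. Compact Hausdorff topological algebras, and in
particular finite algebras, are compact: take topological limits.

We need an ideal, which will be used again in the next section. For an
infinite ordinal $\xi$, let $I_\xi$ be the set of non-empty finite subsets
of $\xi$, and put
\[
J_\xi=\{(F,\eta)\mid \eta\in F\in I_\xi\}.
\]

\begin{defi}
A set $N\subseteq J_\xi$ is \emph{negligible} if there are $E\subseteq\xi$
with $|E|<|\xi|$ and $n<\omega$ such that, for each $F\in I_\xi$, at most
$n$ elements $\eta\in F\setminus E$ satisfy $(F,\eta)\in N$.
\end{defi}

\noindent Negligible sets are closed under subsets and finite unions. The
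set $J_\xi$ is not negligible, because $\xi\setminus E$ has arbitrarily
large finite subsets. So we may choose an ultrafilter $W_\xi$ on $J_\xi$
that contains no negligible set.

Now let $T$ be a finitary monad and $K$ a compact $T$-algebra with elements
$0\neq1$ and a polynomial operation $\oplus$ satisfying~\eqref{eq:snag}.
Choose a homomorphism $\lim_{W_\xi}$ for each $\xi$. For an infinite ordinal
$\delta$, let $A_\delta\subseteq K^\delta$ consist of the functions that are
constant outside a finite set. For $a\in A_\delta$, write $\eps(a)$ for this
constant value, and put $\supp(a)=\{\eta\mid a(\eta)\ne\eps(a)\}$. As $T$ is
finitary, $A_\delta$ is a subalgebra of $K^\delta$ and
$\eps\colon A_\delta\to K$ is a homomorphism.

The signature $\Sigma$ has two kinds of symbols.
\begin{itemize}
\item For every set $I$ and homomorphism $u\colon K^I\to K$ there is a
symbol $g_u$ of arity $I$. We interpret $g_u(a)$ as the constant function
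with value $u(\eps(a_i)\mid i\in I)$.
\item For every infinite ordinal $\xi$ there is a symbol $f_\xi$ of arity
$I_\xi$. For $\zeta<\delta$ we put
\[
f_\xi(a)(\zeta)=
\begin{cases}
\lim_{W_\xi}\bigl(a_F(\eta)\mid(F,\eta)\in J_\xi\bigr)&\text{if }\zeta=\xi,\\[2pt]
\lim_{W_\xi}\bigl(\eps(a_F)\mid(F,\eta)\in J_\xi\bigr)&\text{otherwise.}
\end{cases}
\]
\end{itemize}
Every coordinate of these operations is a $T$-homomorphism, hence so are the
operations themselves. Their values have supports with at most one element.

\begin{lem}\label{lem:snagsmall}
Over an infinite set $X$ there are only set-many $\Sigma$-terms up to
equivalence.
\end{lem}
\begin{proof}
Put $\mu=|X|$. By induction, every term $t$ over $X$ determines a
homomorphism $u_t\colon K^X\to K$ such that $\eps(t(v))=u_t(\eps\circ v)$
for all $\delta$ and all assignments $v\colon X\to A_\delta$. If all values
of $t$ are constant functions, then $t$ is therefore equivalent to
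$g_{u_t}(x\mid x\in X)$.

This applies to terms with head symbol $g_u$. It also applies to a term
$t=f_\xi(t_F\mid F\in I_\xi)$ with $\xi\ge\mu^+$. To see this, we may assume
$\xi<\delta$. Fix $v\colon X\to A_\delta$, and put $a_F=t_F(v)$ and
$E=\xi\cap\bigcup_{x\in X}\supp(v(x))$. Then $|E|\le\mu<|\xi|$, and each
$\supp(a_F)$ has at most one element in $\xi\setminus E$. So
$a_F(\eta)=\eps(a_F)$ outside a negligible set of pairs $(F,\eta)$, and the
two cases in the definition of $f_\xi(a)$ give the same value.

It follows that every term over $X$ is equivalent to a term in the symbols
$f_\xi$ with $\xi<\mu^+$ and $g_u$ with $u\colon K^X\to K$. These symbols
form a set, and hence so do the terms.
\end{proof}

\noindent For a finite set $F\subseteq\delta$, let $\chi_F\in A_\delta$ take
the value $1$ on $F$ and $0$ elsewhere.

\begin{lem}\label{lem:snaggen}
Under the operations of $T$ and $\Sigma$, the constant functions and the
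$\chi_{\{n\}}$ with $n<\omega$ generate every $\chi_{\{\xi\}}$ with
$\xi<\delta$.
\end{lem}
\begin{proof}
We use induction on $\xi\ge\omega$. The pointwise operation $\oplus$ is a
polynomial operation of $A_\delta$ whose parameters are constant functions.
By~\eqref{eq:snag}, $\chi_F\oplus\chi_{F'}=\chi_{F\cup F'}$ for disjoint
$F,F'$. So all $\chi_F$ with $F\in I_\xi$ are generated. For
$(F,\eta)\in J_\xi$ we have $\chi_F(\eta)=1$ and $\eps(\chi_F)=0$, whence
$f_\xi(\chi_F\mid F\in I_\xi)=\chi_{\{\xi\}}$.
\end{proof}

\noindent Lemma~\ref{lem:method} now gives

\begin{thm}\label{thm:snag}
A finitary monad that has a compact algebra with a snag is not tensorable.
\end{thm}

\begin{cor}\label{cor:examples}
The following monads are not tensorable.
\begin{enumerate}[\em(1)]
\item Every finitary monad with a finite algebra that has at least two
elements and has a Mal'cev term, a majority term, or a binary term with a
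neutral element. Examples are the monads of groups, abelian groups, rings,
commutative rings, lattices, distributive lattices, Heyting algebras and
Boolean algebras, and $k[-]$ for a finite field $k$.
\item The monad of left modules over any semiring $R$ with $0\neq1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For a Mal'cev term $m$, take any $0\neq 1$ and $x\oplus y=m(x,0,y)$. For
a majority term $m$, take $x\oplus y=m(x,y,1)$. In the third case, let $0$
be the neutral element.

(2) There is a nonzero additive map from $R$ to a compact Hausdorff
commutative monoid $C$. If $R$ is a ring, take a nonzero character into
$\mathbb R/\mathbb Z$. Otherwise take $C=(\{0,1\},\vee)$ and send precisely
the additively invertible elements to $0$. The additive maps $R\to C$ form a
closed subset of $C^R$, and a topological $R$-module under
$(r\varphi)(s)=\varphi(sr)$. Zero and any nonzero element of this module
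form a snag with respect to addition.
\end{proof}

\noindent Thus, if $V=L$, the monad $k[-]$ is tensorable exactly when the
field $k$ is infinite.

The theorem also combines with two results of universal algebra. A finite
algebra has no snag if and only if it is strongly
solvable~\cite[Theorem~7.2]{HM}; for a simple algebra, this means that it is
strongly abelian. Moreover, a minimal subvariety of the variety generated by
a finite strongly abelian algebra is term equivalent to a finite matrix
power of the variety of sets or of pointed sets~\cite{KKV,Szendrei}. The
$n$-th matrix powers have the monads
\[
X\mapsto(n\times X)^n\qquad\text{and}\qquad X\mapsto(n\times X+1)^n
\]
of \emph{state} and \emph{partial state} with $n\ge1$ states. Term
equivalence disregards empty algebras, and so does the next statement.

\begin{cor}
Let $T$ be a tensorable finitary monad. Then all finite $T$-algebras are
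strongly solvable. If one of them has at least two elements, then $T$ has a
state or partial state monad with finitely many states as a quotient. The
monad of a locally finite minimal variety is tensorable if and only if it is
such a state or partial state monad.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:snag}. For the second, pass to
a simple quotient of the finite algebra and take a minimal subvariety of the
variety it generates. This also gives necessity in the last claim.
Conversely, state monads are tensorable~\cite{PS}, and tensorability is
preserved by adjoining a constant and by taking
quotients~\cite[Section~3]{BGLS}. Empty algebras do not affect the
cardinality criterion of Theorem~\ref{thm:crit}.
\end{proof}

\begin{rem}\label{rem:nosnag}
Snags are not the only obstruction, as a variation on the example
of~\cite{GScex} shows. Let $T$ have a constant $\bot$ and a binary
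operation, with $(xy)z=z(xy)=x\bot=\bot x=\bot$. A snag would have to be
witnessed by $xy$ or $yx$, and this forces $0=1=\bot$. Nevertheless $T$ is
not tensorable. Take
$A_\delta=\{\bot,\top\}\cup\{e_\xi,e'_\xi\mid\xi<\delta\}$, with
$e_\xi\top=e'_\xi$ and all other products $\bot$. Let $\Sigma$ consist of
$\bot$ and operations $f_\xi$ of arity $1+\xi$ for all ordinals $\xi$. Put
$f_\xi(\top,(e'_\eta)_{\eta<\xi})=e_\xi$ for $\xi<\delta$, and let all other
values be $\bot$. These operations are homomorphisms, because $\top$ is
neither a product nor a value of $f_\xi$. A $\Sigma$-term over $X$ with head
$f_\xi$ is equivalent to $\bot$ when $|\xi|>|X|$, and $\top$ generates
$A_\delta$. So Lemma~\ref{lem:method} applies.
\end{rem}

\section{Countable Distributions Fail to Be Tensorable}\label{sec:dist}

\noindent Let $\CD X$ be the set of functions $p\colon X\to[0,1]$ with
$\sum_xp(x)=1$. The operations of the monad $\CD$ are the countable convex
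combinations. For nondeterminism, passing from finite to countable choice
restores tensorability~\cite{GSpow,BGLS}. We show that this does not happen
for probabilistic choice.

Let $A_\delta$ be the closed unit ball of the real Banach space
$\ell^1(\delta)$, with unit vectors $e_\eta$. It is a $\CD$-algebra. For an
infinite ordinal $\xi$, let $Z_\xi$ be the space of bounded families
$(a_F\mid F\in I_\xi)$ in $\ell^1(\xi)$, with the supremum norm. Let $N_\xi$
be the linear subspace of those families for which
$\{(F,\eta)\in J_\xi\mid a_F(\eta)\ne0\}$ is negligible. Define $d\in Z_\xi$
by $d_F=|F|^{-1}\sum_{\eta\in F}e_\eta$.

\begin{lem}
There is a linear functional $h_\xi$ of norm $1$ on $Z_\xi$ that vanishes on
$N_\xi$ and satisfies $h_\xi(d)=1$.
\end{lem}
\begin{proof}
Let $a\in N_\xi$, with negligibility witnessed by $E$ and $n$. For $F$
disjoint from $E$ we have $\|d_F-a_F\|\ge1-n/|F|$, and such $F$ can be
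arbitrarily large. So $d$ has distance $1$ from $N_\xi$, and the
Hahn--Banach theorem applies.
\end{proof}

\noindent Let $\Sigma$ consist of a constant $0$ and a symbol $f_\xi$ of
arity $I_\xi$ for each infinite $\xi$. In $A_\delta$ put
\[
f_\xi(a)=h_\xi\bigl(a_F|_\xi\mid F\in I_\xi\bigr)\,e_\xi
\quad\text{if }\xi<\delta,\qquad f_\xi(a)=0\quad\text{otherwise}.
\]

\begin{lem}
These data satisfy the hypotheses of Lemma~\ref{lem:method} for $T=\CD$.
\end{lem}
\begin{proof}
Each $f_\xi$ is the restriction of a linear contraction. A countable convex
combination in $A_\delta^{I_\xi}$ converges in the supremum norm, so $f_\xi$
preserves it.

Let $X$ be infinite and $\xi\ge|X|^+$. Elements of $\ell^1(\delta)$ have
countable support, so the values of an assignment $X\to A_\delta$ are
supported in a common set of size at most $|X|$. The value of a non-variable
term has at most one nonzero coordinate. Hence, if $\xi<\delta$, every
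$I_\xi$-indexed family of term values restricts to an element of $N_\xi$.
Terms over $X$ with head $f_\xi$ are therefore equivalent to $0$, and only a
set of symbols is needed over $X$.

Finally, $f_\xi(d)=e_\xi$ for $\omega\le\xi<\delta$. By induction, the $e_n$
with $n<\omega$ generate all $e_\xi$.
\end{proof}

\begin{thm}\label{thm:dist}
The countable distribution monad $\CD$ is not tensorable.
\end{thm}

\section{A Spurious Tensor With Finite Powerset}\label{sec:spurious}

\noindent We identify $\Pf$-algebras with join semilattices with a least
element. We shall construct a theory in which, given finite joins, the value
of any operation is bounded above by values of operations of arbitrarily
high level. Operations of high level vanish on a small algebra, and so all
operations must vanish there.

Let $M$ be the class of finite sets of ordinals, a large semilattice under
union. For a set-indexed family $a=(a_i\mid i\in I)$ in $M$, define the
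\emph{width} and the \emph{thickness} of $a$ by
\[
\wid(a)=\Bigl|\bigcup_{i}a_i\Bigr|,\qquad
\thk(a)=\min\Bigl\{|E|\Bigm|E\text{ a set of ordinals},\
\sup_i|a_i\setminus E|<\omega\Bigr\}.
\]
Clearly $\thk(a)\le\wid(a)$. Write $a\cup b$ for the pointwise union. For an
infinite cardinal $\kappa$, we have $\thk(a\cup b)\ge\kappa$ if and only if
$\thk(a)\ge\kappa$ or $\thk(b)\ge\kappa$. The same holds for width.

\begin{defi}
Let $\kappa$ be an infinite cardinal. A \emph{test} of arity $I$ and
\emph{level} $\kappa$ is a class $P\subseteq M^I$ such that
\begin{enumerate}[(T1)]
\item $a\cup b\in P$ if and only if $a\in P$ or $b\in P$;
\item if $a\in P$, then $\thk(a)\ge\kappa$ or $\wid(a)>\kappa$;
\item membership of $a$ in $P$ is invariant under injective renaming of the
ordinals in $\bigcup_ia_i$.
\end{enumerate}
\end{defi}

\noindent A test of level $\kappa$ also has every smaller infinite level. An
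example of arity $I_\kappa$ and level $\kappa$ is
\[
\Theta^\kappa=\{a\in M^{I_\kappa}\mid\thk(a)\ge\kappa\}.
\]
By (T3), a test is determined by the families of subsets of the cardinal
$|I|+\aleph_0$ that it contains. Tests are thus coded by sets, and we can
form the following large signature. It has a constant $0$ and, for each test
$P$ of arity $I$ and level $\kappa$ and each $\xi<\kappa^+$, a symbol
$P_\xi$ of arity $I$. In $M$ we interpret $0$ as $\varnothing$ and put
\[
P_\xi(a)=\{\xi\}\quad\text{if }a\in P,\qquad
P_\xi(a)=\varnothing\quad\text{otherwise}.
\]
Let $\CS$ be the theory of the single algebra $M$.

\begin{lem}
The theory $\CS$ has small free algebras.
\end{lem}
\begin{proof}
Let $|X|=\mu$ be infinite, let $v\colon X\to M$ be an assignment, and put
$E=\bigcup_xv(x)$. We show by induction that the value of every non-variable
term is a subset of $\mu^+$ with at most one element. Consider a term with
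head $P_\xi$, where $P$ has level $\kappa$ and $\xi<\kappa^+$. By the
induction hypothesis, the family $a$ of values of its arguments satisfies
$\thk(a)\le|E|\le\mu$ and $\wid(a)\le\mu^+$. If $a\in P$, then
$\kappa\le\mu$ by (T2), and so $\xi<\mu^+$.

Choose an injection $\pi$ of $\mu^+\cup E$ into the ordinal sum $\mu^++\mu$
that fixes $\mu^+$ pointwise. By (T3) and a second induction, renaming $v$
along $\pi$ does not change the value of any non-variable term. Such a term
is therefore determined up to equivalence by the function
$\Pf(\mu^++\mu)^X\to\Pf(\mu^+)$ that it induces.
\end{proof}

\noindent Let $S$ be the monad presented by $\CS$. From now on, tensor
algebras are those for $\Pf$ and $S$.

\begin{lem}\label{lem:large}
The free tensor algebra on $\aleph_0$ generators is a proper class.
\end{lem}
\begin{proof}
The operations $P_\xi$ preserve binary unions by (T1) and the empty set by
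(T2). So $M$ is a tensor algebra. For infinite $\xi$ and $\kappa=|\xi|$ we
have $\{\xi\}=\Theta^\kappa_\xi(F\mid F\in I_\kappa)$. By induction, the sets
$\{n\}$ with $n<\omega$ generate the proper class $M$.
\end{proof}

Now let $A$ be a small tensor algebra. Its $\CS$-operations preserve finite
joins. In particular they are monotone, and $0$ is the least element. Fix a
test $P$ of arity $I$ and level $\theta$, and a family $b\in A^I$. Put
$x_\xi=P_\xi(b)$ for $\xi<\theta^+$. Say that a test $Q$ of level $\theta$
\emph{dominates} if there is a single family $c$ in $A$ such that
\[
x_\xi\le Q_\xi(c)\qquad\text{for all }\xi<\theta^+.
\]
Of course $P$ dominates.

\begin{lem}\label{lem:succ}
If a test $Q$ of level $\kappa\ge\theta$ dominates, then so does
$\Theta^{\kappa^+}$.
\end{lem}
\begin{proof}
Define a test $R$ of arity $J_{\kappa^+}$ by
\[
a\in R\iff
\thk\Bigl(\bigcup_{\eta\in F}a_{F,\eta}\Bigm|F\in I_{\kappa^+}\Bigr)\ge\kappa^+.
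\]
It has level $\kappa$, because its members have width at least $\kappa^+$.
For $\xi<\kappa^+$, the equations
\begin{align}
Q_\xi(v)&=R_\xi\bigl(Q_\eta(v)\mid(F,\eta)\in J_{\kappa^+}\bigr),\label{eq:s1}\\
R_\xi\bigl(w_F\mid(F,\eta)\in J_{\kappa^+}\bigr)
&=\Theta^{\kappa^+}_\xi(w_F\mid F\in I_{\kappa^+})\label{eq:s2}
\end{align}
hold in $M$. In~\eqref{eq:s1}, the union that $R$ forms at $F$ is $F$ if
$v\in Q$, and is empty otherwise. In~\eqref{eq:s2} it is $w_F$. Both
equations therefore hold in $A$.

Let $c$ witness that $Q$ dominates, and put
$c'_F=\bigvee_{\eta\in F}Q_\eta(c)$. For $\xi<\theta^+$, monotonicity of
$R_\xi$ gives
\[
x_\xi\le Q_\xi(c)=R_\xi\bigl(Q_\eta(c)\mid(F,\eta)\bigr)
\le R_\xi\bigl(c'_F\mid(F,\eta)\bigr)=\Theta^{\kappa^+}_\xi(c').\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lim}
Let $\lambda>\theta$ be a limit cardinal, and let $\Lambda$ be the set of
successor cardinals strictly between $\theta$ and $\lambda$. If
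$\Theta^\kappa$ dominates for every $\kappa\in\Lambda$, then some test of
level $\lambda$ dominates.
\end{lem}
\begin{proof}
Define $Q$, of arity $\coprod_{\kappa\in\Lambda}I_\kappa$, and $R$, of arity
$\Lambda\times\theta^+$, by
\begin{align*}
(a^\kappa\mid\kappa\in\Lambda)\in Q&\iff
a^\kappa\in\Theta^\kappa\text{ for cofinally many }\kappa\in\Lambda,\\
a\in R&\iff\wid(a_{\kappa,\eta}\mid\eta<\theta^+)>\theta
\text{ for cofinally many }\kappa\in\Lambda.
\end{align*}
Both satisfy (T3). They satisfy (T1) since the bounded subsets of $\Lambda$
form an ideal. Members of $Q$ have thickness at least $\lambda$, and members
of $R$ have width greater than $\theta$. So $Q$ and $R$ are tests of levels
$\lambda$ and $\theta$. For $\xi<\theta^+$, the equations
\begin{align*}
P_\xi(v)&=R_\xi\bigl(P_\eta(v)\mid\kappa\in\Lambda,\ \eta<\theta^+\bigr),\\
R_\xi\bigl(\Theta^\kappa_\eta(w^\kappa)\mid\kappa\in\Lambda,\ \eta<\theta^+\bigr)
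&=Q_\xi(w^\kappa\mid\kappa\in\Lambda)
\end{align*}
hold in $M$. In each of them, the $\kappa$-th row of arguments of $R_\xi$
has width $\theta^+$ if the inner test succeeds, and width $0$ otherwise.
Let $c^\kappa$ witness that $\Theta^\kappa$ dominates. Then in $A$
\[
x_\xi=R_\xi(x_\eta\mid\kappa,\eta)
\le R_\xi\bigl(\Theta^\kappa_\eta(c^\kappa)\mid\kappa,\eta\bigr)
=Q_\xi(c^\kappa\mid\kappa\in\Lambda).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:vanish}
The small tensor algebras are exactly the small semilattices with least
element in which all operations of $\CS$ are constantly equal to that
element.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:succ} and~\ref{lem:lim} and induction on cardinals, there
is a dominating test of every level $\kappa\ge\theta$. Take one, say $Q$
with witness $c$, of level $\kappa>|A|+\aleph_0$. By (T2), the equation
$Q_\xi(v_{c_i}\mid i)=0$ in variables $v_a$ ($a\in A$) holds in $M$. It
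therefore holds in $A$, and so $x_\xi\le Q_\xi(c)=0$. As $P$, $\theta$ and
$b$ were arbitrary, all operations of $\CS$ vanish on $A$.

Conversely, a variable is not equivalent in $M$ to another variable, nor to
a non-variable term, since values of the latter have at most one element. So
every nontrivial equation of $\CS$ relates two non-variable terms, and it
holds when all operations are constantly $0$. Such operations preserve
finite joins.
\end{proof}

\noindent The category of small tensor algebras is thus isomorphic, over
$\Set$, to the category of $\Pf$-algebras. Theorem~\ref{thm:crit} and
Lemma~\ref{lem:large} now answer the question posed
in~\cite[Section~3]{BGLS}.

\begin{thm}\label{thm:spurious}
The tensor $\Pf\otimes S$ exists, is isomorphic to $\Pf$, and is spurious.
\end{thm}

\section{A Model in Which Polynomial Monads Fail to Be Tensorable}
\label{sec:indep}

\noindent We now produce a model of NBG in which Theorem~\ref{thm:snag}
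holds without compactness. Limits along ultrafilters are no longer
available, so we use the ultrapowers themselves and control their size.

\begin{defi}
An inaccessible cardinal $\kappa$ \emph{has small ultrapowers} if there are
uniform ultrafilters $U_\rho$ on all infinite regular $\rho<\kappa$ such
that $\sup_\rho|\mu^\rho/U_\rho|<\kappa$ for every $\mu<\kappa$.
\end{defi}

\noindent We first show that this property suffices, and then that it is
consistent.

\begin{lem}\label{lem:amalgam}
Suppose that $\kappa$ has small ultrapowers. Then there are an elementary
extension $\FN$ of $(V_\kappa,\in)$ and, for each $X\in V_\kappa$, a set
$G(X)$ of elements of $X$ in the sense of $\FN$, such that
\begin{enumerate}[\em(a)]
\item $|G(X)|<\kappa$;
\item if $g\colon X\to Y$ is in $V_\kappa$ and $\gamma\in G(X)$, then
$g(\gamma)$, computed in $\FN$, lies in $G(Y)$;
\item for $0<\alpha<\kappa$ there is $\alpha^\circ\in G(\alpha)$ such that
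$\alpha$ is the least ordinal with $\FN\models\alpha^\circ<\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard each ultrapower $\FM_\rho=(V_\kappa,\in)^\rho/U_\rho$ as an
elementary extension of $V_\kappa$. For every cardinal $0<\mu<\kappa$, list
the $\FM_\rho$-elements of $\mu$, allowing repetitions, by an index set of
size less than $\kappa$ that does not depend on $\rho$. Let $\bar x^\rho_\mu$
be the concatenation of these lists for all cardinals up to and including
$\mu$. It has fewer than $\kappa$ entries, and the type over $V_\kappa$ of
any $n$ entries is determined by an ultrafilter on $\mu^n$. So, for fixed
$\mu$, the tuples $\bar x^\rho_\mu$ realize fewer than $\kappa$ types over
$V_\kappa$.

By recursion on $\rho$ we build an elementary chain over $V_\kappa$, and
elementary embeddings $e_\rho$ of $\FM_\rho$ into it that fix $V_\kappa$,
such that
\begin{equation}\label{eq:coherent}
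e_\rho(\bar x^\rho_\mu)=e_\sigma(\bar x^\sigma_\mu)\quad
\text{whenever $\bar x^\rho_\mu$ and $\bar x^\sigma_\mu$ have the same type
over $V_\kappa$.}
\end{equation}
At stage $\rho$, consider those $\mu$ for which $\bar x^\rho_\mu$ has the
same type as $\bar x^\sigma_\mu$ for some $\sigma<\rho$. By the induction
hypothesis, the value that~\eqref{eq:coherent} prescribes for
$\bar x^\rho_\mu$ does not depend on $\sigma$. A witness $\sigma$ for $\mu$
is also a witness for all smaller cardinals. Hence any finitely many
prescriptions come from a single $\sigma$, and together the prescriptions
form a partial elementary map over $V_\kappa$. By elementary
amalgamation~\cite[Section~6.4]{Hodges}, this map extends to an elementary
embedding of $\FM_\rho$ into an elementary extension of the chain built so
far.

Let $\FN$ be the union of the chain, and let $G(X)$ consist of all
$e_\rho(y)$ with $\FM_\rho\models y\in X$. Then (b) is clear. For a cardinal
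$X$, (a) follows from~\eqref{eq:coherent}, and the general case follows
by~(b). For (c), put $(\beta+1)^\circ=\beta$. If $\alpha$ is a limit ordinal
of cofinality $\rho$, let $\alpha^\circ$ be the image under $e_\rho$ of the
class of an increasing cofinal sequence $\rho\to\alpha$. This works because
$U_\rho$ is uniform.
\end{proof}

\begin{lem}\label{lem:allsnags}
If $\kappa$ has small ultrapowers, then in the model
$(V_\kappa,V_{\kappa+1})$ of NBG no finitary monad that has an algebra with
a snag is tensorable.
\end{lem}
\begin{proof}
Let $T$ be such a monad, and let $K\in V_\kappa$ be a $T$-algebra with
$0\ne1$ and $\oplus$ as in~\eqref{eq:snag}. We construct the data for
Lemma~\ref{lem:method} from outside the model. This is legitimate because
every subset of $V_\kappa$ is a class of the model.

Let $J=\{(m,l)\mid l<m<\omega\}$. Choose an ultrafilter $W$ on $J$ that
contains no set having at most one pair $(m,l)$ for each $m$. This is
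possible since finitely many such sets cannot cover $J$.

\emph{The algebras.} We recursively define $T$-algebras
$K_\alpha\in V_\kappa$ for $\alpha<\kappa$, each containing $K$ as a
subalgebra, and put
\[
A_\delta=K\times\prod_{\alpha<\delta}K_\alpha^\omega .
\]
We denote the components of $a\in A_\delta$ by $\eps(a)\in K$ and
$a(\alpha,n)\in K_\alpha$.

Put $K_0=K$, and let $\alpha>0$. For $\beta<\alpha$ put
$B_\beta=K_\beta^J/W$. For $I\in V_\kappa$ and
$a\in A_\alpha^{I\times\omega}$, define a function $\hat a$ on
$I\times\alpha$ by
\[
\hat a(i,\beta)=\bigl[a_{i,m}(\beta,l)\mid(m,l)\in J\bigr]_W\in B_\beta .
\]
In $\FN$ we can evaluate the family $(B_\beta\mid\beta<\alpha)$ at
$\alpha^\circ$. The operations and equations of $T$ are finitary, so by
elementarity the $\FN$-elements of the result form a $T$-algebra
$B_{\alpha^\circ}$. The diagonal embeddings $K\to B_\beta$ induce an
embedding of $K$ into it. For $\gamma\in G(I)$, put
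\[
h_{\alpha,\gamma}(a)=\hat a(\gamma,\alpha^\circ)\in B_{\alpha^\circ},
\]
computed in $\FN$. By elementarity again, $h_{\alpha,\gamma}$ is a
$T$-homomorphism, and for $g\colon I\to I'$ and
$a\in A_\alpha^{I'\times\omega}$ we have
\begin{equation}\label{eq:natural}
h_{\alpha,\gamma}(a_{g(i),m}\mid i\in I,\ m<\omega)=h_{\alpha,g(\gamma)}(a).
\end{equation}
Every family is a reindexing of the evaluation family, for which
$I'=A_\alpha^\omega$. So the maps $h_{\alpha,\gamma}$ take at most
$|G(A_\alpha^\omega)|<\kappa$ values altogether. Let $K_\alpha$ be the
subalgebra generated by $K$ and these values, replaced by an isomorphic copy
in $V_\kappa$ that contains $K$.

\emph{The operations.} The signature has a unary symbol $e$, and a symbol
$f_{\gamma,n}$ of arity $1+I\times\omega$ for each $I\in V_\kappa$,
$\gamma\in G(I)$ and $n<\omega$. There are $\kappa$ symbols, so they can be
coded by elements of $V_\kappa$. In $A_\delta$, let $e(x)$ have all
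components equal to $\eps(x)$. Let $f_{\gamma,n}(x;a)$ agree with $e(x)$
except at the positions $(\alpha,n)$ with $0<\alpha<\delta$. At such a
position, its value is $h_{\alpha,\gamma}$ applied to the projection of $a$
to $A_\alpha$. These operations are $T$-homomorphisms.

\emph{Counting terms.} For a term $t$ over $X\in V_\kappa$, let $x_t$ be the
variable reached by following first arguments. If $t$ is not a variable, its
value agrees with that of $e(x_t)$ outside the positions $(\alpha,n)$ for a
single $n$. In a term $f_{\gamma,n}(t;(t_{i,m}))$, replace $t$ by $x_t$ and
each non-variable $t_{i,m}$ by $e(x_{t_{i,m}})$. For fixed $i$ and $\beta$,
this changes $a_{i,m}(\beta,l)$ for at most one $l$ for each $m$. By the
choice of $W$ it does not change $\hat a$, so the new term is equivalent to
the old one.

The new arguments are given by a map $g\colon I\to Y^\omega$, where
$Y=X\cup\{e(x)\mid x\in X\}$. By~\eqref{eq:natural}, the term is determined
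up to equivalence by $x_t$, $n$ and $g(\gamma)\in G(Y^\omega)$. So there are
fewer than $\kappa$ terms over $X$ up to equivalence.

\emph{Generation.} For finite $Z\subseteq\delta\times\omega$, let $\chi_Z$
have the component $1$ at the positions in $Z$, and all other components
$0$. Take as generators the constant tuples from $K$ and the
$\chi_{\{(0,n)\}}$ for $n<\omega$. Let $0<\alpha<\delta$, and suppose that
all $\chi_{\{(\beta,l)\}}$ with $\beta<\alpha$ have been generated. Using
$\oplus$ we obtain $a_{\beta,m}=\chi_{\{\beta\}\times m}$ for $\beta<\alpha$
and $m<\omega$. For this family, $\hat a(\beta,\beta')$ is $1$ if
$\beta=\beta'$ and $0$ otherwise. By elementarity, for $0<\alpha'<\delta$,
the component of $f_{\alpha^\circ,n}(\chi_\varnothing;a)$ at $(\alpha',n)$
is $1$ if $\alpha^\circ=(\alpha')^\circ$ and $0$ otherwise. By
Lemma~\ref{lem:amalgam}(c), this means that
\[
f_{\alpha^\circ,n}(\chi_\varnothing;a)=\chi_{\{(\alpha,n)\}}.
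\]
So $|K|+\aleph_0$ elements generate at least $|\delta|$ elements, and
Lemma~\ref{lem:method} applies.
\end{proof}

\noindent For consistency we adapt the way in which Ben-David and
Magidor~\cite{BM} obtain ultrafilters above a singularized large cardinal.
Jirattikansakul, Oren and Rinot~\cite{JOR} used Radin forcing to make that
construction global, for successors of singular cardinals. We need all
regular cardinals, so we give the argument.

\begin{lem}\label{lem:radin}
If there is a huge cardinal, then in some forcing extension there is an
inaccessible cardinal with small ultrapowers.
\end{lem}
\begin{proof}
Let $j\colon V\to V'$ be elementary with critical point $\kappa$, where $V'$
is closed under sequences of length $j(\kappa)$. Call $\lambda<\kappa$
\emph{good} if, in $V$, it is inaccessible and every regular
$\rho\in[\lambda,\kappa)$ carries a $\lambda$-complete uniform ultrafilter.
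For regular $\rho\in[\kappa,j(\kappa))$, the ultrafilter
$\{Z\subseteq\rho\mid\sup j[\rho]\in j(Z)\}$ is $\kappa$-complete and
uniform, and it belongs to $V'$. So the measures derived from $j$
concentrate on good cardinals.

Let $H$ be generic for Radin forcing~\cite{Radin} with the measure sequence
of length $\kappa^+$ derived from $j$, below a condition that admits only
good cardinals. We use the following standard properties of this forcing;
see~\cite[Section~5.1]{Gitik}. Stronger conditions are smaller.
\begin{enumerate}[(R1)]
\item $\kappa$ remains inaccessible in $V[H]$, and $H$ determines a closed
unbounded set $C\subseteq\kappa$ of good cardinals.
\item Let $\lambda\in C$ have successor $\lambda'$ in $C$. The part of the
forcing up to $\lambda$ is a poset $R_\lambda\in V$ of size less than
$\lambda'$, with induced generic $H_\lambda$. Every bounded subset of
$\lambda'$ in $V[H]$ lies in $V[H_\lambda]$. If $\lambda$ is not a limit
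point of $C$, then $R_\lambda$ can be taken of size less than $\lambda$.
\item Let $\lambda<\kappa$ be a limit point of $C$, and let
$\alpha\in C\cap\lambda$. Below a condition in $H_\lambda$, the poset
$R_\lambda$ factors in $V$ as $P_\alpha\times Q_\alpha$, the parts up to and
above $\alpha$, with $|P_\alpha|<\lambda$. Write $H^\alpha$ for the induced
generic on $P_\alpha$, and call a condition of $Q_\alpha$ \emph{pure} if its
stem is empty. Fewer than $\lambda$ pure conditions have a common pure
extension. Every sentence of the forcing language of $Q_\alpha$ is decided
by a pure condition (the Prikry property). If $p\in H_\lambda$, then for all
sufficiently large $\alpha\in C\cap\lambda$, namely those above the stem of
$p$, there are $r\in H^\alpha$ and a pure $q$ with $(r,q)\le p$.
\end{enumerate}

Work in $V[H]$, and let $\kappa_0\le\kappa$ be the least limit point of $C$
that is regular. By (R2) it is a strong limit, so it is inaccessible. We
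define $U_\rho$ by recursion on the infinite regular $\rho<\kappa_0$. For
$\rho<\min C$, take any uniform ultrafilter. Otherwise let $\lambda$ be the
largest element of $C$ with $\lambda\le\rho$, and let $W\in V$ be a
$\lambda$-complete uniform ultrafilter on $\rho$ in the sense of $V$. By
(R2), all functions $\rho\to\lambda$ lie in $V[H_\lambda]$.

If $\lambda$ is not a limit point of $C$, then $|R_\lambda|<\lambda$. By the
L\'evy--Solovay argument~\cite{LS}, $W$ generates a $\lambda$-complete
ultrafilter $U_\rho$. In this case
\begin{equation}\label{eq:isolated}
|\mu^\rho/U_\rho|=\mu\qquad\text{for all cardinals }\mu<\lambda.
\end{equation}

Now let $\lambda$ be a limit point of $C$. It has cofinality $\nu<\lambda$,
by the choice of $\kappa_0$. For each bounded $f\colon\rho\to\lambda$, let
$\mu_f$ be the least ordinal that includes its range, and choose an
$R_\lambda$-name $\dot f$ for $f$ that is forced to be a function
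$\rho\to\mu_f$. We define an ordinal $v_\alpha(f)<\mu_f$ for each
$\alpha\in C\cap\lambda$.

In $V$, choose for each $\xi<\rho$ a pure $q_\xi\in Q_\alpha$ that decides,
for all $r\in P_\alpha$ and $\eta<\mu_f$, whether the $Q_\alpha$-generic
filter contains a $q$ with $(r,q)\Vdash\dot f(\xi)=\eta$. This is possible
by (R3). Put
\[
\tau_\xi=\{(r,\eta)\in P_\alpha\times\mu_f\mid(r,q_\xi)\Vdash\dot f(\xi)=\eta\}.
\]
If $q\le q_\xi$ and $(r,q)\Vdash\dot f(\xi)=\eta$, then $q_\xi$ decides the
corresponding sentence positively, and so $(r,\eta)\in\tau_\xi$. Hence the
first components of $\tau_\xi$ are dense in $P_\alpha$. As $\lambda$ is
inaccessible in $V$ and $W$ is $\lambda$-complete, $\tau_\xi$ has a constant
value $\tau$ on a set in $W$. Let $v_\alpha(f)$ be the unique $\eta$ such
that $(r,\eta)\in\tau$ for some $r\in H^\alpha$. We claim the following.
\begin{itemize}
\item[$(*)$] If $\Phi\in V$ is an $n$-ary relation on $\lambda$ and
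$\Phi(f_1(\xi),\dots,f_n(\xi))$ holds for all sufficiently large $\xi<\rho$,
then $\Phi(v_\alpha(f_1),\dots,v_\alpha(f_n))$ holds for all sufficiently
large $\alpha\in C\cap\lambda$.
\end{itemize}
Indeed, let $p\in H_\lambda$ force the hypothesis for all $\xi\ge\beta$. For
large $\alpha$, take $(r,q)\le p$ as in (R3). Strengthen $r$ within
$H^\alpha$ so that it lies below conditions witnessing the $n$ values
$v_\alpha(f_i)$. Choose $\xi\ge\beta$ in all $n$ sets of constancy. Let $q'$
be a common pure extension of $q$ and the $n$ conditions $q_\xi$ chosen for
$f_1,\dots,f_n$. Then $(r,q')\le p$ forces $\dot f_i(\xi)=v_\alpha(f_i)$ for
each $i$, which proves $(*)$.

Take an increasing cofinal sequence $(\alpha_i\mid i<\nu)$ in
$C\cap\lambda$, and let $v(f)\in\lambda^\nu/U_\nu$ be the class of
$(v_{\alpha_i}(f)\mid i<\nu)$. With $1_Z$ the characteristic function of
$Z$, put
\[
U_\rho=\{Z\subseteq\rho\mid v(1_Z)=1\}.
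\]
Applying $(*)$ to the relations $a+b=1$, $c=ab$ and $a=1$ on $\{0,1\}$ shows
that $U_\rho$ is a uniform ultrafilter. Next apply $(*)$ to the relation
``$c=1$ if and only if $a=b$'', with the functions $f$, $f'$ and $1_Z$ for
$Z=\{\xi\mid f(\xi)=f'(\xi)\}$. It shows that $f=f'$ modulo $U_\rho$ if and
only if $v(f)=v(f')$. Therefore
\begin{equation}\label{eq:limitpoint}
|\mu^\rho/U_\rho|\le|\mu^\nu/U_\nu|\qquad\text{for all cardinals }\mu<\lambda.
\end{equation}

Finally, let $\mu<\kappa_0$, and let $\theta$ be the least element of $C$
above $\mu$. Then $|\mu^\rho/U_\rho|\le2^\theta<\kappa_0$ for all $\rho$.
This is clear for $\rho<\theta$. For $\rho\ge\theta$ it follows
from~\eqref{eq:isolated} and~\eqref{eq:limitpoint} by induction on $\rho$.
\end{proof}

\noindent Every field $k$ is a $k[-]$-algebra with a snag, given by
addition. Combining Lemmas~\ref{lem:allsnags} and~\ref{lem:radin} with
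Theorem~\ref{thm:L} and the relative consistency of $V=L$, we obtain

\begin{thm}\label{thm:indep}
If ZFC with a huge cardinal is consistent, then each of the following
statements is independent of NBG.
\begin{enumerate}[\em(1)]
\item No finitary monad that has an algebra with a snag is tensorable.
\item The monad $\mathbb Q[-]$ is tensorable.
\end{enumerate}
\end{thm}

\section{Conclusion}

\noindent The failure of tensorability for finite powerset is an instance of
a general obstruction, namely a snag in a compact algebra. A related
argument applies to countable probabilistic choice. Whether compactness is
needed depends on the underlying set theory. We have also seen that a tensor
can exist because small algebras satisfy equations that the tensor theory
does not prove.

Several problems remain. Our results do not classify all tensorable finitary
monads; by Remark~\ref{rem:nosnag}, there are further obstructions among
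locally finite theories without snags. We do not know whether a monad all of
whose tensors exist can have a spurious one. We have made no attempt to
optimize the large cardinal hypothesis in Theorem~\ref{thm:indep}.

\end{document}
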